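\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Dimension-Free Covering of Sumsets by Sumsets of Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any finite subsets $S,T$ of an $\F_p$-vector space have subsets $S',T'$ with $(S'+T)\cup(S+T')=S+T$ and $|S'|+|T'|\le |S+T|^{\gamma}$, where $\gamma<1$ is the Ellenberg--Gijswijt exponent. Indeed, Ellenberg's bound for subsets of $\F_p^n$ holds unchanged under the sole hypothesis $|S+T|\le p^n$. We prove a symmetric version with multiplicities, and we show that for most $n$ the best possible bound is within a constant factor of the size of the largest multi-colored sum-free set in $\F_p^n$.
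\end{abstract}

Ellenberg~\cite{Ell} found that the polynomial method of Croot, Lev and Pach~\cite{CLP} yields a covering theorem: the sumset of two subsets $S,T$ of $\F_p^n$ is a union of translates $s+T$ and $S+t$, with $s\in S$ and $t\in T$, whose number is exponentially smaller than $p^n$. This contains the bounds for progression-free sets~\cite{EG} and for multi-colored sum-free sets~\cite{BCC}, but it says nothing when $S$ and $T$ are very sparse in the space they span. Fox, Luo, Pham and Zhou~\cite[Corollary 1.5]{FLPZ} treated sets of bounded doubling. They showed that if $|S|=|T|$ and $|S+T|=O(|S|)$, then $o(|S|)$ translates suffice in any abelian group. They also obtained a power saving in groups of bounded exponent, and pointed out that for such sets in $\F_p^n$ Ellenberg's argument gives the sharp exponent.

This note strengthens the covering theorem in three ways. First, we replace the size of the ambient space by the size of the sumset, with no loss in the bound and no hypothesis on doubling. Second, we prove a version which treats the three variables in $s+t+u=0$ alike, as requested in the first question of~\cite{Ell}. It allows multiplicities, and it sharpens the removal lemma of Fox and Lov\'asz~\cite{FL}. Third, we show that any further improvement in the bound for multi-colored sum-free sets passes to the covering theorem, at the cost of a constant factor.

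Fix a prime $p$. The letters $S,T,U$ denote finite nonempty subsets of an $\F_p$-vector space of arbitrary dimension, and implied constants depend only on $p$ unless indicated. Let $\tau(S,T)$ be the least value of $|S'|+|T'|$ over all $S'\subset S$ and $T'\subset T$ such that
\[
(S'+T)\cup(S+T')=S+T.
\]
Given $n$, let $m_d$ count the vectors in $\{0,\dots,p-1\}^n$ with coordinate sum at most $d$, and put $M(\F_p^n)=3m_{(p-1)n/3}$. Theorem~1 of~\cite{Ell} says that $\tau(S,T)\le M(\F_p^n)$ for $S,T\subset\F_p^n$. Finally, put
\[
\theta=\min_{0<\rho<1}\frac{1+\rho+\dots+\rho^{p-1}}{\rho^{(p-1)/3}},\qquad
\gamma=\log_p\theta<1,\qquad
\Phi(x)=\frac{x^\gamma}{\sqrt{1+\log x}}\quad(x\ge1).
\]

\begin{thm}\label{th:main}
If $|S+T|\le p^n$, then $\tau(S,T)\le M(\F_p^n)$. Moreover, for all $S$ and $T$,
\[
\tau(S,T)\le|S+T|^\gamma\qquad\text{and}\qquad \tau(S,T)\ll\Phi(|S+T|).
\]
\end{thm}

(The proof of the first assertion works equally well with any power $q$ of $p$ in place of $p$.) For a single set we get the following.

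\begin{cor}
Every $S$ has a subset $S'$ with $S'+S=S+S$ and $|S'|\le|S+S|^\gamma$. If $p$ is odd and $S$ has no nontrivial three-term progression, then $|S+S|\ge|S|^{1/\gamma}$.
\end{cor}

\begin{proof}
Take $T=S$ and let $S'$ be the union of the two subsets. If $S$ is progression-free, then each $2s$ has only one representation, which forces $S'=S$.
\end{proof}

A list of pairs $(s_i,t_i)$ is a \emph{multi-colored sum-free set} if $s_j+t_l=s_i+t_i$ only when $j=l=i$. Let $\mu(n)$ be the largest size of such a list in $\F_p^n$, and let $\tau(n)$ be the maximum of $\tau(S,T)$ over all $S,T$ with $|S+T|\le p^n$. As observed in~\cite{Ell}, covering $s_i+t_i$ requires $s_i$ or $t_i$. Kleinberg, Sawin and Speyer~\cite[Theorem 2]{KSS}, using a theorem of Pebody~\cite{Peb}, proved that $\mu(n)\ge\theta^ne^{-O(\sqrt n)}$. Thus
\begin{equation}\label{eq:sandwich}
\theta^ne^{-O(\sqrt n)}\le\mu(n)\le\tau(n)\le\theta^n,
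\end{equation}
and the exponent in Theorem~\ref{th:main} cannot be lowered.

The dependence on doubling is sharp too. If $|S|=|T|=N$ and $|S+T|\le KN$, the theorem gives $\tau(S,T)\le\min(N,(KN)^\gamma)$. Conversely, for $K\ge4p$ choose $n$ with $KN/(4p)<p^n\le KN/4$. Place a multi-colored sum-free set of size $\min(N,\mu(n))$ in $\F_p^n\times\{(0,0)\}$. Pad its two colors to size $N$ with elements of $\F_p^n\times\{(1,0)\}$ and $\F_p^n\times\{(0,1)\}$ respectively. The resulting sets have $|S+T|\le KN$ and $\tau(S,T)\ge\min(N,(KN)^{\gamma-o(1)})$.

For the symmetric version, regard $S,T,U$ as disjoint and give each of their elements a real weight. A \emph{solution} is a triple $(s,t,u)\in S\times T\times U$ with $s+t+u=0$, and its weight is the sum of the weights of its entries. A solution is \emph{$k$-light at} its entry $v$ if at most $k$ solutions containing $v$, itself included, have weight no greater than its own. It is \emph{$k$-light} if this holds at one or more of its entries.

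\begin{thm}\label{th:sym}
Let $1\le k\le N$ be real numbers, and suppose that one of $S+T$, $S+U$, $T+U$ has at most $N$ elements. For any weights, there is a set of $O(k\,\Phi(N/k))$ elements of $S\sqcup T\sqcup U$ which meets every $k$-light solution.
\end{thm}

This is sharp up to a factor $e^{O(\sqrt{\log(N/k)})}$. Indeed, take a largest multi-colored sum-free set in $\F_p^n$, and let $S,T,U$ be the products of $\{s_i\}$, $\{t_i\}$, $\{-s_i-t_i\}$ with $\F_p^j$. Take $k=p^j$, $N=p^{n+j}$, and all weights zero. There are $k^2\mu(n)$ solutions and each element lies in $k$ of them. So all solutions are $k$-light, and $k\mu(n)$ elements are needed.

Distinct weights in Theorem~\ref{th:sym} give a covering theorem with multiplicities.

\begin{cor}\label{co:mult}
For each integer $1\le k\le|S+T|$ there are $S'\subset S$, $T'\subset T$ and $E\subset S+T$, of total size $O(k\,\Phi(|S+T|/k))$, with the following property. If $z\notin E$ has $r$ representations $z=s+t$, then at least $\min(k,r)$ of them have $s\in S'$ or $t\in T'$.
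\end{cor}

\begin{proof}
Take $U=-(S+T)$. Give the elements of $S$ distinct weights, and all other elements weight zero. If $S'\sqcup T'\sqcup U'$ meets every $k$-light solution, put $E=-U'$.
\end{proof}

When $k=1$ we may absorb $E$ by adding at most $|E|$ elements to $S'$, which recovers the last bound of Theorem~\ref{th:main}. Equal weights, on the other hand, give a removal lemma.

\begin{cor}\label{co:removal}
Suppose that $|S+T|\le N$ and that there are at most $\delta N^2$ solutions, where $0<\delta\le1$. Put $L=1+\log(1/\delta)$. Then all solutions can be destroyed by deleting
\[
O\Bigl(N\bigl(\delta^{1-\gamma}/\sqrt L\bigr)^{1/(2-\gamma)}\Bigr)
\]
elements.
\end{cor}

\begin{proof}
Put $x=(\delta\sqrt L)^{-1/(2-\gamma)}$ and $k=N/x$. Since $L\le1/\delta$, we have $x\ge\delta^{-1/4}$, so $1+\log x\ge L/4$. Delete the elements of $U$ lying in more than $k$ solutions; there are at most $\delta xN$ of them. If $k<1$ we are done. Otherwise the remaining solutions are $k$-light for zero weights, and Theorem~\ref{th:sym} destroys them with $O(Nx^{\gamma-1}/\sqrt L)=O(\delta xN)$ further deletions.
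\end{proof}

For subsets of $\F_p^n$ and $N=p^n$, Fox and Lov\'asz~\cite[Theorem 1]{FL} proved the bound $3N\delta^{(1-\gamma)/(2-\gamma)}$ and showed that its exponent is optimal. Corollary~\ref{co:removal} gains a power of $\log(1/\delta)$ even in that setting.

Our last theorem concerns the subexponential gap in~\eqref{eq:sandwich}. We do not determine the order of $\mu(n)$, but we show that the covering problem has essentially the same answer.

\begin{thm}\label{th:opt}
For every $\lambda$ with $\theta\le\lambda<p$ and every $n\ge0$,
\[
\tau(n)\ll_\lambda\ \sup_{j\ge0}\frac{\mu(n+j)}{\lambda^j}
\qquad\text{and}\qquad
\tau(n)\ll\mu(n)\Bigl(1+\log\frac{\theta^n}{\mu(n)}\Bigr).
\]
\end{thm}

\begin{cor}\label{co:opt}
\leavevmode
\begin{itemize}
\item[(a)] If $\omega$ is positive and nondecreasing and $\mu(n)\le\theta^n/\omega(n)$ for all $n$, then $\tau(n)\ll\theta^n/\omega(n)$ for all $n$.
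\item[(b)] For every $\epsilon>0$ there is a constant $C=C(p,\epsilon)$ such that $\mu(n)\le\tau(n)\le C\mu(n)$ for all $n$ outside a set of upper density at most $\epsilon$.
\end{itemize}
\end{cor}

\begin{proof}
For (a), take $\lambda=\theta$. For (b), fix $\lambda\in(\theta,p)$ and put $\eta=\epsilon\log(\lambda/\theta)$. Products of multi-colored sum-free sets are multi-colored sum-free, so by~\eqref{eq:sandwich} there is $c\in(0,1]$ with
\begin{equation}\label{eq:super}
\mu(n+j)\ge\mu(n)\mu(j)\ge c(\theta e^{-\eta})^j\mu(n)\qquad(n,j\ge0).
\end{equation}
Call $n$ bad if $\mu(n+j)>c^{-1}\lambda^j\mu(n)$ for some $j\ge1$. Theorem~\ref{th:opt} gives the desired bound when $n$ is not bad.

Cover the bad integers in $[0,X]$ from left to right by disjoint intervals $[n,n+j)$, where $n$ is the least one not yet covered and $j$ witnesses that it is bad. Let $L$ be the total length of the intervals, and let $G\le X$ be the total length of the gaps preceding them. Starting from $\mu(0)=1$, apply~\eqref{eq:super} across each gap and the definition of badness across each interval. The factors $c$ and $c^{-1}$ cancel, leaving
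\[
(\theta e^{-\eta})^G\lambda^L\le\mu(G+L)\le\theta^{G+L}.
\]
Hence $L\le\epsilon G\le\epsilon X$.
\end{proof}

We turn to the proofs of the theorems. Following~\cite{BCC}, call a list of triples $(s_i,t_i,u_i)$ with $s_i+t_i+u_i=0$ a \emph{border sum-free set} if there are real numbers $a_i,b_i,c_i$ with $a_i+b_i+c_i=0$ such that
\[
a_i+b_j+c_l>0\quad\text{whenever $s_i+t_j+u_l=0$ and $i,j,l$ are not all equal.}
\]
Such sets in $\F_p^n$ were bounded in~\cite{BCC}; see also~\cite{KO} for an ordered variant. We need a bound in terms of the sumset. To obtain it we embed the vector space in a field and use polynomials in one variable, as Eliahou and Kervaire~\cite{EK} did in their work on the smallest size of a sumset. The digit sum of an exponent then plays the role of degree in the Croot--Lev--Pach argument, which we use in a convolution form close to Petrov's~\cite{Pet}.

\begin{lem}\label{le:border}
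Let $(s_i,t_i,u_i)_{i=1}^r$ be a border sum-free set with $r\ge1$, and let $D=\{s_i+t_j:1\le i,j\le r\}$. If $|D|\le p^n$, then $r\le M(\F_p^n)$. Moreover $r\le|D|^\gamma$, and $r\ll\Phi(N)$ for every real $N\ge|D|$.
\end{lem}

\begin{proof}
Identify the span of the entries with an additive subgroup of a finite field $F$ of characteristic $p$. By a small perturbation, keeping $c_i=-a_i-b_i$, we may assume that the $a_i$ are distinct and that the $b_i$ are distinct. Write $\sigma(e)$ for the sum of the base $p$ digits of an integer $e\ge0$, and put $d=\lfloor(p-1)n/3\rfloor$. Exactly $m_d$ exponents $0\le e<p^n$ have $\sigma(e)\le d$; call them small. We take $0^0=1$.

The vectors $\alpha\in F^r$ with $\sum_j\alpha_js_j^e=0$ for all small $e$ form a space of dimension at least $r-m_d$. Define the leading index of a nonzero $\alpha$ to be the $j$ in its support with largest $a_j$. An echelon basis shows that at least $r-m_d$ indices occur as leading indices in this space. The same holds for the vectors $\beta$ with $\sum_k\beta_kt_k^e=0$ for all small $e$, with leading indices defined by the $b_k$. So the set $I$ of indices occurring in both ways has at least $r-2m_d$ elements. For $i\in I$, choose such $\alpha$ and $\beta$ with leading index $i$, and define $f_i:D\to F$ by
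\[
f_i(z)=\sum_{s_j+t_k=z}\alpha_j\beta_k.
\]

We claim that the $f_i$ are linearly independent. A nonzero term $\alpha_j\beta_k$ in $f_i(-u_l)$ satisfies
\[
0\le a_j+b_k+c_l\le a_i+b_i+c_l=c_l-c_i.
\]
Equality in the first step forces $j=k=l$, and equality in the second forces $j=k=i$. Therefore $f_i(-u_i)=\alpha_i\beta_i\ne0$, while $f_i(-u_l)=0$ if $l\ne i$ and $c_l\le c_i$. Ordering $I$ by $c_i$ makes the matrix $(f_i(-u_l))_{i,l\in I}$ triangular with nonzero diagonal, which proves the claim.

Now let $e=\sum_he_hp^h<p^n$ be written in base $p$. Since
\[
(x+y)^e=\prod_h\bigl(x^{p^h}+y^{p^h}\bigr)^{e_h},
\]
each monomial $x^{e'}y^{e''}$ in $(x+y)^e$ has $\sigma(e')+\sigma(e'')=\sigma(e)$. If $\sigma(e)\le2d+1$, then $e'$ or $e''$ is small, and so
\[
\sum_{z\in D}f_i(z)z^e=\sum_{j,k}\alpha_j\beta_k(s_j+t_k)^e=0.
\]
Because $|D|\le p^n$, the Vandermonde determinant shows that a function $f:D\to F$ is determined by its moments $\sum_zf(z)z^e$ for $0\le e<p^n$. It follows that
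\[
r-2m_d\le|I|\le\#\{0\le e<p^n:\sigma(e)\ge2d+2\}=m_{(p-1)n-2d-2}\le m_d.
\]
The equality comes from replacing $e$ by $p^n-1-e$, and the last step uses $(p-1)n\le3d+2$. This proves the first assertion.

We next recall the standard estimate for $m_d$; see~\cite{Jia} for explicit forms. Let $\rho\in(0,1)$ attain the minimum defining $\theta$. Let $Y$ be a sum of $n\ge1$ independent variables, each taking the value $j\in\{0,\dots,p-1\}$ with probability proportional to $\rho^j$. Then
\[
m_d=\theta^n\sum_{j\le d}\rho^{(p-1)n/3-j}\Pr(Y=j).
\]
The local limit theorem gives $\Pr(Y=j)\ll n^{-1/2}$ uniformly in $j$, so $m_d\ll\theta^n/\sqrt n$. Taking $n=\lfloor\log_pN\rfloor+1$ gives $r\ll\Phi(N)$.

Finally we use the product trick, as in~\cite{FL}. The $h$-th Cartesian power of our list, with weights added over the coordinates, is a border sum-free set of size $r^h$ whose sumset is $D^h$. Hence $r^h\ll|D|^{h\gamma}$, and letting $h\to\infty$ gives $r\le|D|^\gamma$.
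\end{proof}

Ellenberg's proof uses a theorem of Meshulam~\cite{Mes} on spaces of matrices, which rests on K\"onig's theorem. We apply K\"onig's theorem directly.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Give the elements of $S$ distinct real weights $a(s)$. For each $z\in S+T$, select the representation $z=s+t$ with least $a(s)$. The selected pairs are the edges of a bipartite graph on $S\sqcup T$, and any vertex cover $S'\sqcup T'$ satisfies $(S'+T)\cup(S+T')=S+T$. By K\"onig's theorem the graph has a matching $(s_i,t_i)_{i=1}^r$ with $r\ge\tau(S,T)$.

Put $u_i=-s_i-t_i$. If $s_i+t_j+u_l=0$, then $a(s_i)\ge a(s_l)$ by our selection. Equality forces $i=l$, and then $j=l$. So the weights $(a_i,b_i,c_i)=(a(s_i),0,-a(s_i))$ make $(s_i,t_i,u_i)$ a border sum-free set. Its sumset lies in $S+T$, and Lemma~\ref{le:border} gives all three bounds.
\end{proof}

For Theorem~\ref{th:sym} we adapt two ideas of Fox and Lov\'asz~\cite{FL}: restriction to a random subspace, and deletion of elements of high degree one scale at a time. We apply the first to a maximal subfamily of bounded degree, so that the costs of the successive scales form a geometric series.

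\begin{lem}\label{le:degree}
Suppose $|S+T|\le N$ and $1\le\Delta\le N$, and let $X$ be one of the three parts $S,T,U$. Let $H$ be a family of solutions, each $\Delta$-light at its entry in $X$, such that every element lies in at most $\Delta$ members of $H$. Then $|H|\ll\Delta^2\Phi(N/\Delta)$.
\end{lem}

\begin{proof}
We may assume $H$ is nonempty. A \emph{rival} of $h\in H$ is either another member of $H$ sharing an entry with $h$, or another solution with the same entry in $X$ and no greater weight. Each $h$ has at most $4\Delta$ rivals.

Choose $K=p^j$ with $16\Delta\le K<16p\Delta$. Independently and uniformly, choose a linear map $\phi$ from the span of $S\cup T\cup U$ to $\F_p^j$ and two points $x,y\in\F_p^j$. Let $S^*,T^*,U^*$ be the subsets of $S,T,U$ on which $\phi$ equals $x,y,-x-y$ respectively. A solution \emph{survives} if it lies in $S^*\times T^*\times U^*$.

A given $h=(s,t,u)\in H$ survives with probability $K^{-2}$, whatever $\phi$ is. Condition on this event, under which $\phi$ is still uniform. A rival agrees with $h$ in one entry and differs from it by $v$ and $-v$ in the others, for some $v\ne0$. It survives exactly when $\phi(v)=0$. So the probability that some rival survives is at most $4\Delta/K\le1/4$. Also, every $z\in S^*+T^*$ has $\phi(z)=\phi(s+t)$, so the expected size of $S^*+T^*$ is at most $1+N/K\le2N/\Delta$. This size exceeds $8N/\Delta$ with probability at most $1/4$.

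Summing over $h$, we find an outcome in which $|S^*+T^*|\le8N/\Delta$ and at least $|H|/(2K^2)$ members of $H$ survive with no surviving rival. These members are pairwise disjoint. Any other solution formed from their entries survives, so it is strictly heavier than the member with which it shares its entry in $X$. Shift the weights of the entries in $X$ so that each of these members has weight zero. This exhibits them as a border sum-free set. By Lemma~\ref{le:border}, $|H|\ll K^2\Phi(8N/\Delta)\ll\Delta^2\Phi(N/\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
By symmetry assume $|S+T|\le N$. It suffices to treat, for each of the three parts $X$, the family $\mathcal L$ of solutions that are $k$-light at their entry in $X$. We delete elements in stages $\Delta=k,k/2,k/4,\dots$, as long as $\Delta\ge1$, and ensure that at the start of stage $\Delta$ each element of $X$ lies in at most $\Delta$ remaining members of $\mathcal L$. For $\Delta=k$ this follows by considering the heaviest member of $\mathcal L$ through the element.

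If $h\in\mathcal L$, then every solution with the same entry in $X$ and no greater weight is also in $\mathcal L$. So at stage $\Delta$ the remaining members of $\mathcal L$ are $\Delta$-light at their entries in $X$, with respect to the remaining sets. Choose a maximal subfamily $H$ of them in which every element has degree at most $\Delta$. Delete all elements of degree greater than $\Delta/2$ in $H$. By Lemma~\ref{le:degree}, the number deleted is at most
\[
6|H|/\Delta\ll\Delta\,\Phi(N/\Delta)\le(\Delta/k)^{1-\gamma}\,k\,\Phi(N/k).
\]
By maximality, each member left out of $H$ has an entry of degree $\lfloor\Delta\rfloor>\Delta/2$ in $H$, and so has been destroyed. What is left of $\mathcal L$ therefore lies in $H$ and has all degrees at most $\Delta/2$, as required for the next stage. After the last stage all degrees are less than $1$, so nothing is left. Summing the geometric series finishes the proof.
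\end{proof}

The proof of Theorem~\ref{th:opt} must produce true multi-colored sum-free sets, rather than border ones. We use the greedy cover. Its usual analysis loses a logarithm, since each dyadic scale may contribute $O(\mu(n))$ translates. The second bound in the next lemma makes these contributions decay. It uses progression-free sets in the manner of Ruzsa and Szemer\'edi~\cite{RS} and of the hashing argument in~\cite{KSS}.

\begin{lem}\label{le:unique}
Suppose $|S+T|\le p^n$ and $\Delta\ge1$. Let $\Gamma\subset S\times T$ be a bipartite graph with degrees at most $\Delta$, each edge $(s,t)$ of which is the only representation of $s+t$ in $S\times T$. Choose $j$ with $4\Delta\le p^j<4p\Delta$. Then
\[
|\Gamma|\ll\Delta\,\mu(n)\qquad\text{and}\qquad|\Gamma|\ll e^{O(\sqrt{\log2\Delta})}\mu(n+j).
\]
\end{lem}

\begin{proof}
We first show, by a standard random projection, that a multi-colored sum-free set $(s_i,t_i)_{i=1}^r$ in any dimension satisfies
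\begin{equation}\label{eq:model}
r\le2p^2\mu(\ell)\qquad\text{if}\quad|\{s_i\}+\{t_i\}|\le p^\ell.
\end{equation}
Apply a uniformly random linear map $\pi$ to $\F_p^{\ell+1}$. For each $i$, with probability at least $1/2$ no other element of the sumset has the same image as $s_i+t_i$. Fix $\pi$ for which this holds for at least $r/2$ indices. The images of these pairs are multi-colored sum-free. For at least a proportion $p^{-2}$ of them, the last coordinates of $\pi(s_i)$ and $\pi(t_i)$ take the same pair of values. Dropping those coordinates proves~\eqref{eq:model}.

The graph $\Gamma$ has a matching of size at least $|\Gamma|/(2\Delta)$, and any matching in $\Gamma$ is multi-colored sum-free. With~\eqref{eq:model}, this gives the first bound.

For the second, put $P=p^j$. Behrend's construction~\cite{Beh} gives a set $B$ of integers in $[0,P/2)$ with no nontrivial three-term progression and with $|B|\ge Pe^{-O(\sqrt{\log P})}$. We view $B$ in $\Z/P\Z$, where the equation $b_1+b_2=2b_3$ still has only trivial solutions in $B$. Give the vertices $s\in S$ and $t\in T$ independent uniform labels $x_s,y_t\in\Z/P\Z$. Call an edge $(s,t)$ \emph{active} if $y_t-x_s=2b$ for some $b\in B$. This $b$ is unique, and we give the edge the color $c=x_s+b=y_t-b$.

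An edge is active with probability $|B|/P$. Given the labels of an active edge, each adjacent edge is active with the same color with probability $1/P$. There are at most $2\Delta\le P/2$ adjacent edges. So for some labeling there are at least $|\Gamma||B|/(2P)$ active edges which are adjacent to no active edge of the same color. Fix any bijection $\iota:\Z/P\Z\to\F_p^j$, and associate to each such edge the pair
\[
\bigl((s,\iota(c)),\ (t,-\iota(c))\bigr).
\]

These pairs are multi-colored sum-free. To see this, take three of the edges, with data $s_i,t_i,b_i,c_i$ for $i=1,2,3$, and suppose that
\[
(s_1,\iota(c_1))+(t_2,-\iota(c_2))=(s_3+t_3,0).
\]
Then $c_1=c_2$, and unique representation gives $s_1=s_3$ and $t_2=t_3$. Hence
\[
b_1+b_2=(c_1-x_{s_3})+(y_{t_3}-c_2)=2b_3,
\]
so $b_1=b_2=b_3$ and $c_1=c_2=c_3$. Each of the first two edges now shares a vertex and a color with the third, so all three are equal. The sumset of our pairs lies in $(S+T)\times\F_p^j$, so~\eqref{eq:model} gives $|\Gamma||B|/(2P)\le2p^2\mu(n+j)$.
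\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Let $|S+T|\le p^n$. Cover $S+T$ greedily, choosing at each step a translate $s+T$ or $S+t$ which contains as many uncovered sums as possible. For $\Delta=1,2,4,\dots$, let \emph{phase $\Delta$} consist of the steps at which the number of newly covered sums lies in $(\Delta/2,\Delta]$, and let $r_\Delta$ be the number of these steps.

Consider a nonempty phase $\Delta$. At its start, every translate contains at most $\Delta$ uncovered sums. Interchanging $S$ and $T$ if necessary, assume that the set $R\subset S$ of elements chosen in this phase has size at least $r_\Delta/2$. Let $W$ consist of the sums in $R+T$ that were uncovered at the start of the phase. Then $|W|\ge|R|\Delta/2$, and the number of pairs in $R\times T$ with sum in $W$ is at most $|R|\Delta\le2|W|$. Every element of $W$ has a representation in $R\times T$, so at least half of them have exactly one or two.

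Let $R'$ be a uniformly random subset of $R$. A sum with one or two representations in $R\times T$ has exactly one in $R'\times T$ with probability $1/2$. So for some $R'$, at least $|W|/4\ge r_\Delta\Delta/16$ elements of $W$ are uniquely represented in $R'\times T$. Their representations form a graph with degrees at most $\Delta$. Lemma~\ref{le:unique}, applied to $R'$ and $T$, gives
\begin{equation}\label{eq:phase}
r_\Delta\ll\mu(n)\qquad\text{and}\qquad r_\Delta\ll\Delta^{-1}e^{O(\sqrt{\log2\Delta})}\mu(n+j),
\end{equation}
where $4\Delta\le p^j<4p\Delta$.

We have $\lambda^j\ll\Delta^{\log_p\lambda}$ and $\log_p\lambda<1$. Summing the second estimate in~\eqref{eq:phase} over powers of two therefore proves the first assertion. Since $\mu(n+j)\le\theta^{n+j}$, the estimates~\eqref{eq:phase} also give
\[
r_\Delta\ll\min\bigl(\mu(n),\ \Delta^{-(1-\gamma)/2}\theta^n\bigr),
\]
and summing this proves the second.
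\end{proof}

\begin{rem}
The one-variable argument also applies to $h\ge2$ summands. Suppose $|S_1+\dots+S_h|\le p^n$, and put $d=\lfloor(p-1)n/(h+1)\rfloor$. Then there are subsets $S_i'\subset S_i$, of total size at most $(h+1)m_d$, such that every element of the sumset has a representation with $s_i\in S_i'$ for some $i$.

To see this, work in a field as in Lemma~\ref{le:border}. Choose $S_i'\subset S_i$ of size at most $m_d$ whose vectors $(s^e)_{e<p^n,\,\sigma(e)\le d}$ span those of all of $S_i$. For each $s\in S_i$, subtracting a suitable function supported on $S_i'$ from the point mass at $s$ gives a function whose moments vanish when $e<p^n$ and $\sigma(e)\le d$. For each uncovered sum $z=s_1+\dots+s_h$, convolve the $h$ corresponding functions. The result is the point mass at $z$ plus a function supported on covered sums, so these convolutions are linearly independent. Their moments vanish when $e<p^n$ and $\sigma(e)<h(d+1)$. By Vandermonde there are at most $m_{(p-1)n-h(d+1)}\le m_d$ uncovered sums, and we add one element for each.
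\end{rem}

\begin{question}
Is $\tau(n)\ll\mu(n)$ for every $n$? Corollary~\ref{co:opt} leaves a set of exceptions of small density, on which Theorem~\ref{th:opt} and~\eqref{eq:sandwich} still give $\tau(n)\ll\sqrt n\,\mu(n)$. It would be enough to know that $\mu(n+j)\ll\lambda^j\mu(n)$ for some $\lambda<p$, uniformly in $n$ and $j$.
\end{question}

\begin{question}
Let $q$ be a power of $p$, and define $\gamma_q$ by replacing $p$ with $q$ in the definitions of $\theta$ and $\gamma$. Does $\tau(S,T)\le|S+T|^{\gamma_q}$ hold for all $S,T\subset(\Z/q\Z)^n$? This is the correct exponent for multi-colored sum-free sets in these groups~\cite{BCC,KSS}, but our proof of Lemma~\ref{le:border} needs an additive embedding in a field of characteristic $p$.
\end{question}

\end{document}
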